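\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of MDS codes with complementary duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code is complementary-dual (LCD) if no nonzero codeword is orthogonal to the whole code.
Chen and Liu obtained five families of LCD MDS codes from generalized Reed-Solomon codes over fields of odd order $q>3$.
Later work reached every length $n\leq q+1$ by computing with Gram matrices.
We give a simpler proof of these existence results.
It starts from the full space $\mathbb{F}_q^k$ and adds one evaluation point at a time.
Subtracting two equations shows that one of two fixed multipliers keeps the code LCD.
The proof needs no matrices, no description of the dual code and no division into cases.
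\end{abstract}

\section{Introduction}
A linear code $\mathcal{C}$ is called {\it complementary-dual}, or LCD, when
$\mathcal{C}\cap\mathcal{C}^\perp=\{\mathbf{0}\}$.
The notion is due to Massey \cite{Massey}, who showed that a code with generator matrix $G$ is LCD
exactly when the Gram matrix $GG^T$ is nonsingular.
Carlet and Guilley \cite{CG} used such codes against side-channel and fault injection attacks,
where a large minimum distance is wanted.
This leads to the question of when an LCD code can be maximum distance separable (MDS).

Jin \cite{Jin} used generalized Reed-Solomon (GRS) codes to treat even characteristic
and several ranges of parameters in odd characteristic.
Chen and Liu \cite{CL} found five further families, listed in Theorem \ref{main} below.
For each family they choose multipliers and compare the resulting code with an explicit description of its dual.
Carlet, Mesnager, Tang and Qi \cite{CMTQ1} covered all lengths $n\leq q+1$ for $q>3$,
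by counting eigenvalues and adding separate constructions for dimensions near $q/2$.

Shorter proofs come from the theorem of Carlet, Mesnager, Tang, Qi and Pellikaan \cite{CMTQP}
that, for $q>3$, every linear code becomes LCD after a suitable scaling of its coordinates.
In \cite{CMTQ2} this is deduced from an identity for principal minors.
Pellikaan \cite{Pellikaan} regards the Gram determinant as a polynomial in $k$ multipliers and finds a point where it does not vanish.
The multipliers can also be chosen in turn, keeping successive principal minors nonzero, as in \cite{LGZ}.
Luo, Ezerman, Grassl and Ling \cite[Theorem 7]{LEGL} extend a systematic basis of
$\mathcal{C}\cap\mathcal{C}^\perp$ to a basis of $\mathcal{C}$ and compute the rank of the scaled Gram matrix in block form.
They work with the Hermitian product; the Euclidean version is noted in \cite{ACLMRS}.

The aim of this paper is a simpler proof of the main theorem of Chen and Liu.

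\begin{Theorem}[{\cite[Theorem 1.1]{CL}}]\label{main}
Suppose that $q>3$ is a power of an odd prime $p$, and that the integers $n,k$ satisfy $1<k\leq\lfloor n/2\rfloor$.
In each of the following cases, some $[n,k]$ code over $\mathbb{F}_q$ is both LCD and MDS:
\begin{itemize}
\item[$(1)$] $n=q+1$;
\item[$(2)$] $n$ divides $q-1$;
\item[$(3)$] $n$ is a power of $p$ with $n\leq q$;
\item[$(4)$] $q+1-k\leq n<q$;
\item[$(5)$] $n<q$ and $2n-k<q\leq 2n$.
\end{itemize}
\end{Theorem}

Some comments on the proof are in order.
Each of the general arguments above puts a generator matrix into a normal form,
expresses the LCD property through the rank or determinant of a Gram matrix, and then analyses that matrix.
Our proof takes none of these steps.
It begins with $\mathbb{F}_q^k$, which is trivially LCD, and lengthens the code without ever losing that property.
Each lengthening is justified by the symmetry of the inner product (Lemma \ref{step}).
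The five conditions enter only through $n\leq q+1$, and the parity of $q$ plays no part.
Moreover, for a given $k$, one sequence of multipliers serves all lengths at once (Theorem \ref{nested}).
The multipliers are found recursively, whereas Chen and Liu write theirs down directly.

The contribution is the argument, since the range $n\leq q+1$ is already in \cite{CMTQ1}.
Its ingredients also have precedents.
Multipliers taking just two values $1$ and $\gamma$ occur in \cite{CL}.
In matrix terms, Lemma \ref{step} reflects the fact behind the determinant proofs,
that the Gram determinant is affine in the square of each multiplier.
Our proof of the lemma borrows the familiar argument that eigenvectors of a symmetric matrix with different eigenvalues are orthogonal.
LCD codes of consecutive lengths have been related before, by Bouyuklieva \cite[Lemma 4]{Bouyuklieva} in the binary case
and by Ishizuka \cite[Lemma 3.3]{Ishizuka}, who uses the orthogonal projector for the purpose of classification.

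Section \ref{prelim} sets up the Reed-Solomon codes, and Section \ref{construction} contains the proof.

\section{Preliminaries}\label{prelim}
The material in this section is standard (see \cite{MS}).
Duals are taken with respect to the product $\mathbf{x}\cdot\mathbf{y}=\sum_i x_iy_i$.
An $[n,k]$ code is MDS if every nonzero codeword has at least $n-k+1$ nonzero coordinates.

Fix $k$ with $1\leq k\leq q+1$, and let $V$ be the space of polynomials over $\mathbb{F}_q$ of degree less than $k$.
Write $\mathbb{F}_q=\{\alpha_1,\dots,\alpha_q\}$ and $\alpha_{q+1}=\infty$.
For $f\in V$, let $f(\infty)$ be the coefficient of $X^{k-1}$ in $f$.
Given $k\leq n\leq q+1$ and nonzero multipliers $v_1,\dots,v_n\in\mathbb{F}_q$, put
\begin{equation}\label{grs}
\mathcal{C}_n=\Big\{\big(v_1f(\alpha_1),\dots,v_nf(\alpha_n)\big)\;\Big|\;f\in V\Big\}.
\end{equation}
This is a {\it GRS code} if $n\leq q$, and an {\it extended GRS code} if $n=q+1$.
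(The definition in \cite{CL} has $v_{q+1}=1$. Dividing all multipliers by $v_{q+1}$ achieves this without changing the code.)

A nonzero $f\in V$ has at most $k-1$ roots in $\mathbb{F}_q$, and at most $k-2$ if $f(\infty)=0$.
Its word in (\ref{grs}) therefore has at least $n-k+1\geq1$ nonzero coordinates.
So evaluation is a linear bijection from $V$ onto $\mathcal{C}_n$,
and $\mathcal{C}_n$ is an $[n,k]$ MDS code for every choice of nonzero multipliers.

\section{Construction of LCD MDS codes}\label{construction}
From now on $q>3$ is any prime power. Fix $\gamma\in\mathbb{F}_q\setminus\{0,1,-1\}$, so that $\gamma^2\neq1$.
The following lemma adds one coordinate to an LCD code.

\begin{lem}\label{step}
Let $\mathcal{C}$ be an LCD code over $\mathbb{F}_q$ and let $\lambda:\mathcal{C}\to\mathbb{F}_q$ be linear.
Then at least one of the codes
$$
\big\{(\mathbf{c},\lambda(\mathbf{c}))\mid\mathbf{c}\in\mathcal{C}\big\}
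\qquad\text{and}\qquad
\big\{(\mathbf{c},\gamma\lambda(\mathbf{c}))\mid\mathbf{c}\in\mathcal{C}\big\}
$$
is LCD.
\end{lem}
\begin{proof}
If neither is, there are nonzero $\mathbf{x},\mathbf{y}\in\mathcal{C}$ such that, for all $\mathbf{c}\in\mathcal{C}$,
\begin{equation}\label{two}
\mathbf{x}\cdot\mathbf{c}+\lambda(\mathbf{x})\lambda(\mathbf{c})=0
\qquad\text{and}\qquad
\mathbf{y}\cdot\mathbf{c}+\gamma^2\lambda(\mathbf{y})\lambda(\mathbf{c})=0.
\end{equation}
Take $\mathbf{c}=\mathbf{y}$ in the first equation and $\mathbf{c}=\mathbf{x}$ in the second.
Subtracting gives $(\gamma^2-1)\lambda(\mathbf{x})\lambda(\mathbf{y})=0$, so $\lambda(\mathbf{x})=0$ or $\lambda(\mathbf{y})=0$.
Then (\ref{two}) puts $\mathbf{x}$ or $\mathbf{y}$ in $\mathcal{C}\cap\mathcal{C}^\perp=\{\mathbf{0}\}$, a contradiction.
\end{proof}

\begin{Theorem}\label{nested}
Let $q>3$ and $1\leq k\leq q+1$. There are $v_1,\dots,v_{q+1}\in\{1,\gamma\}$ such that the $[n,k]$ MDS code
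$\mathcal{C}_n$ of (\ref{grs}) is LCD for every $n$ with $k\leq n\leq q+1$.
\end{Theorem}
\begin{proof}
Take $v_1=\dots=v_k=1$. The code $\mathcal{C}_k=\mathbb{F}_q^k$ has zero dual, so it is LCD.
Suppose that $k\leq n\leq q$ and that $v_1,\dots,v_n$ have been chosen with $\mathcal{C}_n$ LCD.
Each $\mathbf{c}\in\mathcal{C}_n$ comes from a unique $f\in V$, and $\lambda(\mathbf{c})=f(\alpha_{n+1})$ is linear in $\mathbf{c}$.
The two codes of Lemma \ref{step} are then $\mathcal{C}_{n+1}$ with $v_{n+1}=1$ and with $v_{n+1}=\gamma$.
Choose one that is LCD.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In all five cases $k\leq n\leq q+1$, so Theorem \ref{nested} applies.
\end{proof}

The codes obtained are GRS for $n\leq q$ and extended GRS for $n=q+1$,
so the more specific statements \cite[Theorems 3.3--3.7]{CL} follow as well.
The hypothesis $q>3$ was used only to find $\gamma$.
It cannot be dropped, since no ternary $[4,2]$ MDS code is LCD \cite{CMTQ1}.

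Finally, the same induction recovers the general theorem quoted in the introduction.
This is not needed for Theorem \ref{main}.

\begin{Theorem}[\cite{CMTQP}]
For $q>3$, every $[n,k]$ linear code $\mathcal{D}$ over $\mathbb{F}_q$ becomes LCD when a suitable set of its coordinates is multiplied by $\gamma$.
\end{Theorem}
\begin{proof}
Number the coordinates so that the first $k$ of them determine the codeword, and for $k\leq m\leq n$ put
$\mathcal{D}_m=\{(v_1c_1,\dots,v_mc_m)\mid\mathbf{c}\in\mathcal{D}\}$.
With $v_1=\dots=v_k=1$, the code $\mathcal{D}_k=\mathbb{F}_q^k$ is LCD.
For $m<n$, the coordinate $c_{m+1}$ is a linear function of the word in $\mathcal{D}_m$.
So if $\mathcal{D}_m$ is LCD, Lemma \ref{step} gives $v_{m+1}\in\{1,\gamma\}$ for which $\mathcal{D}_{m+1}$ is LCD.
The required code is $\mathcal{D}_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACLMRS} S. E. Anderson, E. Camps-Moreno, H. H. L\'opez, G. L. Matthews, D. Ruano and I. Soprunov,
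Relative hulls and quantum codes, arXiv:2212.14521.

\bibitem{Bouyuklieva} S. Bouyuklieva, Optimal binary LCD codes, arXiv:2010.13399.

\bibitem{CG} C. Carlet and S. Guilley, Complementary dual codes for counter-measures to side-channel attacks,
Adv. Math. Commun. 10 (2016), 131--150.

\bibitem{CMTQ1} C. Carlet, S. Mesnager, C. Tang and Y. Qi, Euclidean and Hermitian LCD MDS codes, arXiv:1702.08033.

\bibitem{CMTQ2} C. Carlet, S. Mesnager, C. Tang and Y. Qi,
Linear codes over $\mathbb{F}_q$ which are equivalent to LCD codes, arXiv:1703.04346.

\bibitem{CMTQP} C. Carlet, S. Mesnager, C. Tang, Y. Qi and R. Pellikaan,
Linear codes over $\mathbb{F}_q$ are equivalent to LCD codes for $q>3$,
IEEE Trans. Inf. Theory 64 (2018), 3010--3017.

\bibitem{CL} B. Chen and H. Liu, New constructions of MDS codes with complementary duals, arXiv:1702.07831.

\bibitem{Ishizuka} K. Ishizuka, Classification of binary, ternary and quaternary Hermitian LCD codes, arXiv:2610.30561.

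\bibitem{Jin} L. Jin, Construction of MDS codes with complementary duals,
IEEE Trans. Inf. Theory 63 (2017), 2843--2847.

\bibitem{LGZ} H. Lei, H. Gu and J. Zhang,
Maximal hull dimensions of a class of twisted Roth-Lempel codes under monomial equivalence, arXiv:2611.40987.

\bibitem{LEGL} G. Luo, M. F. Ezerman, M. Grassl and S. Ling,
How much entanglement does a quantum code need?, arXiv:2207.05647.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, The Theory of Error-Correcting Codes, North-Holland, 1977.

\bibitem{Massey} J. L. Massey, Linear codes with complementary duals, Discrete Math. 106/107 (1992), 337--342.

\bibitem{Pellikaan} R. Pellikaan,
LCD codes over $\mathbb{F}_q$ are as good as linear codes for $q$ at least four, arXiv:1707.08856.

\end{thebibliography}

\end{document}
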